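\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[$V$-solitons and K\"ahler-Ricci flow]
{A short proof of the correspondence between\\ $V$-solitons and K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the theorem of La Nave and Tian \cite{LT} which realizes the K\"ahler-Ricci flow as the variation of the symplectic quotients of a single K\"ahler metric.

More precisely, let a torus $T=(S^1)^N$ act on a K\"ahler manifold $(M,g)$ by holomorphic isometries, with generators $V_1,\dots,V_N$ and moment map $\mu$. Set $w^{kl}=g(V_k,V_l)$. Following \cite{LT}, we say that $g$ is a {\bf $V$-soliton metric} if
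\begin{equation}\label{soliton}
\Ric(g)+\frac{\sqrt{-1}}{2}\p\bar\p\left(\log\det(w^{kl})+f\right)=\lambda\,\omega_g
\end{equation}
for a constant $\lambda$ and a function $f=f(\mu)$. The theorem has three parts. First, the metrics $h(\tau)$ which such a $g$ induces on $X_\tau=\mu^{-1}(\tau)/T$ solve
\begin{equation}\label{flow}
\frac{\p\omega_h}{\p t}=-\Ric(h)+\lambda\,\omega_h
\end{equation}
along an explicit path $\tau(t)$ (cf.\ Theorem \ref{descent}). Second, under an integrality condition, a solution of \eqref{flow} lifts to a $V$-soliton metric with $N=1$ (cf.\ Theorem \ref{converse}). Third, for $N=1$ the speed $d\tau/dt$ is expressed by the mean curvature of the level sets (cf.\ Lemma \ref{mean}). These are Theorems 3.7 and 3.8 and Lemma 3.10 of \cite{LT}; we always refer to the 2009 arXiv text. The last two need small corrections as printed. We prove the corrected statements, and show by examples that the corrections are necessary (cf.\ Remarks \ref{sharp} and \ref{factor}).

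The idea is as follows. With $u=f-\log\det h$, equation \eqref{soliton} reads $dd^cu=\lambda\omega_g$. We do not expand this Hessian. We only expand the $1$-form $d^cu$, by the chain rule:
\begin{equation}\label{key}
d^cu=d^c_Xu-\sum_k b_k\theta_k,\qquad b_k=\tfrac14\,JV_k(u).
\end{equation}
Here $d_X^c$ is the operator $d^c$ of the quotient and the $\theta_k$ are the connection forms. Cartan's formula shows that $b_k-\lambda\mu_k$ is constant. The exterior derivative of \eqref{key} on a level set is then exactly \eqref{flow}, with $d\tau_k/dt=b_k$. Since this argument is reversible, the converse needs no further computation of Ricci curvature. We write the lift down inside a holomorphic line bundle, where the complex structure is already given.

Let us compare this with earlier proofs. The proof in \cite{LT} finds all components of $d\theta_k$, solves an overdetermined system to produce a holomorphic frame, and computes the full Hessian of an invariant function. Its converse treats Einstein metrics separately, and otherwise builds an almost complex structure and proves it integrable. The closest later work is that of Arezzo, Della Vedova and La Nave \cite{ADL}, who rederive \eqref{soliton} for circle actions. They reach the Ricci form of the quotient through an invariant K\"ahler potential, its Legendre transform, and a formula for the reduced Monge-Amp\`ere operator. Their lifts live on the product of the quotient with an annulus, so that the K\"ahler class does not move. The proof below uses none of these steps. It treats all tori at once, and its converse allows moving classes and needs no separation into cases.

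The ingredients are known; the simplification comes from applying the chain rule directly to $u$ and using the outcome in both directions. For $N=1$, the chain rule \eqref{chain} is in \cite[\S2.2]{ADL}. The determinant identity \eqref{det} is in Burns and Guillemin \cite[\S6]{BG} (cf.\ also \cite{ACG}), and \eqref{DH} is the formula of Duistermaat and Heckman \cite{DH}. We prove all three. Our use of Cartan's formula is the usual argument that $\Delta\mu$ is, up to a factor, a moment map for the Ricci form (cf.\ \cite[\S2.2]{ADL}). The study of the Ricci curvature of quotients goes back to Futaki \cite{Fu}, and related identities for quotients of K\"ahler-Ricci solitons appear in \cite{SZ,Tr}. In the converse, the metric has the form used by LeBrun \cite{Le} and Pedersen and Poon \cite{PP}, and the choices of $w$ and $\tau(t)$ are those of \cite{LT}. Viewing the level sets as circle bundles in one holomorphic line bundle is an idea found in Calabi's ansatz \cite{Ca} and in \cite[\S8]{BG}.

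\section{K\"ahler quotients}

\subsection{Conventions}
We normalize as in the computations of \cite{LT}:
$$\omega=\omega_g=g(J\cdot,\cdot)=\frac{\sqrt{-1}}2\sum g_{\alpha\bar\beta}\,dz_\alpha\wedge d\bar z_\beta,\qquad d^cv=-\frac14\,dv\circ J.$$
Thus $dd^c=\frac{\sqrt{-1}}2\p\bar\p$. The Ricci form is $\Ric(g)=-dd^c\log\det(g_{\alpha\bar\beta})$, which represents $\pi$ times the first Chern class. The scalar curvature $R$ is its complex trace, and $\Delta_g={\rm div}\,\nabla$.

Let $\dim_\CC M=n+N$. The moment map is $T$-invariant and $d\mu_k=i_{V_k}\omega$. Hence
$$\nabla\mu_k=JV_k,\qquad JV_k(\mu_l)=w^{kl},\qquad g(JV_k,V_l)=V_l(\mu_k)=0.$$
We work on the set of regular points of $\mu$. There $(w^{kl})$ has an inverse $(w_{kl})$, and we have an orthogonal splitting
\begin{equation}\label{split}
TM=Q\oplus\langle V_1,\dots,V_N\rangle\oplus\langle JV_1,\dots,JV_N\rangle,\qquad JQ=Q.
\end{equation}
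The first two summands are tangent to $Y_\tau=\mu^{-1}(\tau)$. By definition, the complex structure and the metric $h(\tau)$ of $X_\tau=Y_\tau/T$ are those of $Q$. We omit pull-backs by projections from the notation, so the K\"ahler form of $h(\tau)$ is $\omega_\tau=\omega|_{Y_\tau}$. If there are finite stabilizers, statements about $X_\tau$ are read in orbifold charts.

\subsection{Variation of the quotient}

\begin{lemma}\label{chart}
Near each regular point there are holomorphic coordinates $z_1,\dots,z_n,\zeta_1,\dots,\zeta_N$, with $\zeta_k=s_k+\sqrt{-1}\,y_k$, such that $JV_k=\p/\p s_k$ and $V_k=-\p/\p y_k$. The $z_i$ are holomorphic coordinates on the quotients, and
\begin{equation}\label{det}
\det(g_{\alpha\bar\beta})=\det(h_{i\bar j})\,\det(w^{kl}).
\end{equation}
\end{lemma}

\begin{proof}
The holomorphic fields $\frac12(JV_k+\sqrt{-1}\,V_k)$ commute, and they are independent by \eqref{split}. So they are coordinate fields $\p/\p\zeta_k$ of a holomorphic chart $(z,\zeta)$. The map $dz$ kills $V_k$ and $JV_k$ and is a complex linear isomorphism on $Q$, so $z$ descends to a holomorphic chart of $X_\tau$. Replacing each $\p/\p z_i$ by its orthogonal projection to $Q\otimes\CC$ is a change of frame of determinant one. In the new frame $g$ is block diagonal, with blocks $(h_{i\bar j})$ and $(w^{kl})$.
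\end{proof}

Since $\p\mu_l/\p s_k=w^{kl}$ is invertible, $(z,\tau,y)$ with $\tau=\mu$ is also a smooth chart. In it, $\p/\p\tau_k$ is the globally defined invariant field
$$U_k=\sum_l w_{kl}\,JV_l.$$
For fixed $\tau$, the time-one flow of $\sum\tau_kU_k$ induces a map $X_0\to X_\tau$. It is biholomorphic, because the flow preserves the local functions $z_i$. As in \cite{LT}, we use it to regard $h(\tau)$ as a metric on $X_0$. The map exists if $\mu$ is proper and the segment from $0$ to $\tau$ consists of regular values. Without properness it may exist only locally, which does not affect our local computations.

We write $d_X$ and $d^c_X$ for $d$ and $d^c$ in the variables $z$, with $\tau$ fixed. The connection forms are
$$\theta_k=-i_{U_k}\omega=\sum_l w_{kl}\,g(V_l,\cdot).$$

\begin{lemma}\label{forms}
We have
\begin{equation}\label{DH}
d\theta_k|_{Y_\tau}=-\frac{\p\omega_\tau}{\p\tau_k},
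\end{equation}
and, for any function $v=v(z,\tau)$,
\begin{equation}\label{chain}
d^cv=d^c_Xv-\frac14\sum_k JV_k(v)\,\theta_k.
\end{equation}
\end{lemma}

\begin{proof}
By Cartan's formula $d\theta_k=-L_{U_k}\omega$. This gives \eqref{DH}, since the flow of $U_k$ is translation in $\tau_k$. For \eqref{chain}, compose $dv=d_Xv+\sum_lU_l(v)\,d\mu_l$ with $-\frac14J$, and use $d\mu_l\circ J=g(V_l,\cdot)=\sum_kw^{kl}\theta_k$.
\end{proof}

\section{$V$-soliton metrics and the flow on their quotients}

\subsection{From $V$-solitons to the flow}
Let $g$ be any invariant K\"ahler metric as above, and let $f=f(\mu)$ be smooth. In a chart from Lemma \ref{chart}, set
$$u=f-\log\det(h_{i\bar j}),\qquad b_k=\frac14\,JV_k(u).$$
The next lemma identifies $b_k$ with the quantity used in \cite{LT}. In particular, $b_k$ does not depend on the chart.

\begin{lemma}\label{laplace}
We have
$$4b_k=-\Delta_g\mu_k+\sum_l\frac{\p w^{kl}}{\p\tau_l}+\sum_lw^{kl}\frac{\p f}{\p\tau_l}.$$
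\end{lemma}

\begin{proof}
In the chart $(z,\zeta)$ we have $\nabla\mu_k=\p/\p s_k$, so $\Delta_g\mu_k=\p_{s_k}\log\det(g_{\alpha\bar\beta})$. Also $\p_{s_k}w^{lm}=\p_{s_k}\p_{s_m}\mu_l=\p_{s_m}w^{kl}$, so
$$\p_{s_k}\log\det(w^{lm})=\sum_{l,m}w_{lm}\,\p_{s_m}w^{kl}=\sum_lU_l(w^{kl}).$$
Now use \eqref{det}.
\end{proof}

Both directions of the correspondence rest on the following.

\begin{proposition}\label{criterion}
Equation \eqref{soliton} holds if and only if each $b_k-\lambda\mu_k$ is locally constant and, for every $\tau$,
\begin{equation}\label{reduced}
\sum_kb_k\frac{\p\omega_\tau}{\p\tau_k}=-\Ric(h(\tau))+\lambda\,\omega_\tau.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{det}, equation \eqref{soliton} says that $E=dd^cu-\lambda\omega$ vanishes. As $E$ has type $(1,1)$, its kernel is $J$-invariant. So by \eqref{split}, $E=0$ if and only if $i_{V_k}E=0$ for all $k$ and $E|_{Y_\tau}=0$ for all $\tau$.

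The form $d^cu$ is invariant under $V_k$, and $d^cu(V_k)=-b_k$. By Cartan's formula,
$$i_{V_k}E=d(b_k-\lambda\mu_k).$$
When these forms vanish, the $b_k$ are locally constant on $Y_\tau$. Restrict \eqref{key}, which is \eqref{chain} for $v=u$, to $Y_\tau$ and apply $d$. Since $d_Xd_X^cu=\Ric(h(\tau))$, we obtain from \eqref{DH}
\[
E|_{Y_\tau}=\Ric(h(\tau))+\sum_kb_k\frac{\p\omega_\tau}{\p\tau_k}-\lambda\,\omega_\tau.\qedhere
\]
\end{proof}

By adding a constant to $\mu$, we take the initial regular value to be $0$. We treat the components of $X_0$ one at a time.

\begin{theorem}\label{descent}
Suppose that $g$ satisfies \eqref{soliton}. Then:

\noindent
{\rm (1)} For each $k$, the function
$$\Delta_g\mu_k-\sum_l\frac{\p w^{kl}}{\p\tau_l}-\sum_lw^{kl}\frac{\p f}{\p\tau_l}$$
is constant on every component of a regular level set. Denote its value on $Y_0$ by $-4c_k$.

\noindent
{\rm (2)} If all $c_k$ vanish, then $\Ric(h(0))=\lambda\omega_0$. Otherwise
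$$\tau_k(t)=c_k\,\frac{e^{\lambda t}-1}{\lambda}\qquad(\tau_k(t)=c_kt\ \text{ if }\lambda=0)$$
is a regular parametrization of a segment, and $h(\tau(t))$ solves \eqref{flow} on $X_0$ as long as it is defined.
\end{theorem}

\begin{proof}
The function in (1) is $-4b_k$ by Lemma \ref{laplace}. So Proposition \ref{criterion} gives (1), together with $b_k=c_k+\lambda\mu_k$. If all $c_k$ vanish, \eqref{reduced} at $\tau=0$ is the Einstein equation. Otherwise $d\tau_k/dt=c_ke^{\lambda t}=c_k+\lambda\tau_k=b_k$, and \eqref{reduced} is \eqref{flow}.
\end{proof}

The trace of \eqref{reduced} is $\sum b_k\,\p_{\tau_k}\log\det h=n\lambda-R(h)$. Hence every $V$-soliton metric satisfies
\begin{equation}\label{positive}
R(h)-n\lambda+\sum_kb_k\frac{\p f}{\p\tau_k}=\sum_kb_k\frac{\p u}{\p\tau_k}=4\sum_{k,l}w_{kl}\,b_kb_l\ge0.
\end{equation}

\subsection{From the flow to $V$-solitons}
From now on in this section $N=1$. We drop the indices and write $w=|V|_g^{-2}$. We will use a standard fact \cite[Chapter V, Theorem 13.9]{De}: \emph{on any complex manifold, a smooth closed real $(1,1)$-form whose class is integral is the Chern form of a Hermitian holomorphic line bundle $L$.} If $r=\log|\cdot|$ on $L$ minus its zero section, the Chern form pulls back to $-\frac2\pi\,dd^cr$.

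Let $\tilde h(t)$ solve \eqref{flow} on $X\times[t_0,t_1]$, where $\dim_\CC X=n$. By \eqref{flow}, the class
$$\kappa=e^{-\lambda t}\left(\pi c_1(X)-\lambda[\omega_{\tilde h(t)}]\right)\in H^2(X,\RR)$$
is independent of $t$. We assume that $\kappa/(2\pi c)$ is integral for some $c>0$. The hypothesis $\lambda[\omega_{\tilde h(0)}]\in H^2(X,2\pi\ZZ)$ of \cite{LT} implies this with $c=\frac12$. Set
$$\tau(t)=c\int_{t_0}^te^{\lambda t'}dt',\qquad \bar\tau=\tau(t_1),\qquad h(\tau(t))=\tilde h(t).$$
A {\bf lift} of $\tilde h$ is a principal circle bundle $M\to X\times[0,\bar\tau]$ with an invariant K\"ahler structure satisfying \eqref{soliton}, such that the projection to $X$ is holomorphic, the projection to $[0,\bar\tau]$ is the moment map, and the quotient metrics are the $h(\tau)$.

\begin{theorem}\label{converse}
A lift exists if and only if $R(\tilde h)$ is bounded below on $X\times[t_0,t_1]$. In particular, it exists when $X$ is compact. More precisely, every smooth $f(\tau)$ for which
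\begin{equation}\label{w}
w:=\frac{R(\tilde h)-n\lambda+df/dt}{4c^2e^{2\lambda t}}>0
\end{equation}
gives a lift $g=h+w\,d\tau^2+w^{-1}\theta^2$, whose connection $\theta$ has curvature
\begin{equation}\label{curvature}
d\theta=-\frac{\p\omega_\tau}{\p\tau}+4\,d\tau\wedge d_X^cw
=-\frac{\p\omega_\tau}{\p\tau}+\sqrt{-1}\,d\tau\wedge(\bar\p_Xw-\p_Xw).
\end{equation}
For given $c$, the circle bundle of a lift is unique up to twisting by a flat bundle. It is therefore unique if $H^2(X,\ZZ)\to H^2(X,\RR)$ is injective.
\end{theorem}

\begin{proof}
We take $X$ connected. The lower bound is necessary by \eqref{positive}, since there $b\,\p_\tau f$ is a continuous function of $\tau$ alone. If the bound holds, a large multiple of $t$ is an $f$ satisfying \eqref{w}.

Fix any such $f$. Put $u=f-\log\det h$ and $\beta=d\tau/dt=ce^{\lambda t}$, so that $d\beta/d\tau=\lambda$. The flow equation and its trace give
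\begin{equation}\label{given}
\beta\,\p_\tau\omega_\tau=\lambda\omega_\tau-d_Xd_X^cu,\qquad \p_\tau u=4\beta w.
\end{equation}
Differentiating the first identity in $\tau$, we get $\p_\tau^2\omega_\tau=-4\,d_Xd^c_Xw$. The form $-\frac1{2\pi}\p_\tau\omega_\tau|_{\tau=0}$ represents $\kappa/(2\pi c)$, so it is the Chern form of some $L$. Thus $\p_\tau\omega_\tau|_{\tau=0}=4\,dd^cr$, and integration in $\tau$ yields
\begin{equation}\label{integrated}
\p_\tau\omega_\tau=4\,dd^cr-4\,d_Xd^c_X\sigma,\qquad \sigma(x,\tau):=\int_0^\tau w(x,\tau')\,d\tau'.
\end{equation}

Let $M\subset L$ be the region $0\le r\le\sigma(x,\bar\tau)$, where $x$ denotes the base point. Since $\p_\tau\sigma=w>0$, the equation
$$r=\sigma(x,\mu)$$
defines a smooth function $\mu$ on $M$, and $(x,\mu):M\to X\times[0,\bar\tau]$ is a principal circle bundle. We pull back by this map, that is, we set $\tau=\mu$. Let $V$ generate clockwise rotation of the fibers. Then $JV(r)=1$, so $JV(\mu)=1/w$. The invariant form
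$$\theta:=-4w\,d^c\mu=4\,d_X^c\sigma-4\,d^cr$$
has $\theta(V)=1$. Differentiating its second expression and using \eqref{integrated}, we get \eqref{curvature}. Now define
$$\omega:=\omega_\tau-d\mu\wedge\theta=\omega_\tau+4w\,d\mu\wedge d^c\mu .$$
The second expression shows that $\omega$ is a positive $(1,1)$-form, with the stated metric $g$. The first shows that $i_V\omega=d\mu$, that the quotient forms are the $\omega_\tau$, and that
$$d\omega=d\mu\wedge(\p_\tau\omega_\tau+d\theta)=0.$$
By \eqref{given}, $b=\frac14JV(u)=\p_\tau u/(4w)=\beta$. So $b-\lambda\mu$ is constant and \eqref{reduced} holds, and Proposition \ref{criterion} gives \eqref{soliton}.

Finally, by \eqref{DH} the curvature of any lift represents $\kappa/c$ on $X\times\{0\}$. Circle bundles with the same real Chern class differ by a flat bundle, which proves the last assertion.
\end{proof}

\begin{remark}\label{sharp}
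The statement of \cite[Theorem 3.8]{LT} has no curvature bound and calls the bundle unique without qualification. Neither of our qualifications can be removed.

The bound is used in the proof in \cite{LT} when $f$ is chosen, and it can fail for noncompact $X$. On the unit disc, $\tilde h_{1\bar1}=(e^{1-t}-|z|^2)^{-1}$ solves \eqref{flow} for $\lambda=0$ and $t\in[0,1]$. Here $R(\tilde h(1))=-(1-|z|^2)^{-1}$, so \eqref{positive} excludes a lift for every choice of $f$ and $\tau(t)$.

As for uniqueness, the construction works equally well after tensoring $L$ with a flat Hermitian line bundle. This can change the topology of the bundle, as the canonical bundle of an Enriques surface shows. One may also replace $(c,L)$ by $(c/m,L^m)$ for any integer $m\ge1$.
\end{remark}

It remains to express the speed of the level sets by their mean curvature.

\begin{lemma}\label{mean}
Let $H=-{\rm div}\,\nu$ be the mean curvature of $Y_\tau$ for the unit normal $\nu=JV/|V|_g$. In the situation of Theorem \ref{descent},
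$$\frac{d\tau}{dt}=b=\frac14\,H\,|V|_g+\frac18\frac{\p|V|_g^2}{\p\tau}+\frac14\,|V|_g^2\,\frac{\p f}{\p\tau}.$$
The second equality holds for every invariant K\"ahler metric and every $f(\mu)$.
\end{lemma}

\begin{proof}
Since $\nu=|V|_g\,\p/\p\tau$, we have
$$\Delta_g\mu={\rm div}(|V|_g\,\nu)=-H\,|V|_g+\tfrac12\,\p_\tau|V|_g^2.$$
Substitute this in Lemma \ref{laplace}.
\end{proof}

\begin{remark}\label{factor}
For $f=0$ the second equality is \cite[Lemma 3.10]{LT}, where $H/|V|_g$ is printed in place of $H|V|_g$. A product $X\times\CC^*$ with the Euclidean metric on the second factor decides between the two. There $b=0$, $|V|_g^2=2\tau$ and $H=-1/|V|_g$.
\end{remark}

\section{Further directions}
We close with two by-products of the proof, which may be useful for the applications proposed in \cite[\S5]{LT}.

\subsection{The unnormalized flow}
If $\lambda=0$ and $c=\frac12$, we may take $L=K_X^{-1}$ with the metric induced by $h(0)$. Then \eqref{given} gives $2\sigma=u(\cdot,\tau)-u(\cdot,0)$, and the equation $r=\sigma$ becomes
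$$Y_\tau=\left\{v\in K_X^{-1}\ :\ |v|^2_{h(\tau)}=e^{f(\tau)-f(0)}\right\}.$$
So the lift is the region of the anticanonical bundle swept out by circle bundles of the evolving metric.

\subsection{Critical levels}
By \eqref{split}, the critical set of $\mu$ is the zero set of the holomorphic field $V_1^{1,0}\wedge\dots\wedge V_N^{1,0}$. If $M$ is connected, the set of regular points is therefore connected. For a $V$-soliton metric, Proposition \ref{criterion} then gives $b_k=c_k+\lambda\mu_k$ with the same constants $c_k$ everywhere. Hence one path $\tau(t)$ governs the flows on both sides of a critical value. The existence and regularity of $V$-soliton metrics near the critical set is a separate, analytic problem (cf.\ \cite[\S4]{LT} and \cite{Li}), which we do not address.

\end{document}
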